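\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{statement}{Proposition}

\title{An elementary proof of Vershik's compactness theorem for central measures on graded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and complete proof of Vershik's theorem on projective limits of simplices that are uniformly compact in the internal metric: every extreme point is standard, the Choquet boundary is closed, and the internal topology is the weak one. The main tool is the mean distance between two independent vertices. Its decrease from one level to another is a quadratic form with nonnegative coefficients, and this reduces standardness to a single inequality between finite sums. The proof uses no martingales, contraction estimates, or theory of filtrations.
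\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to derive the main theorem of A.~M.~Vershik's paper \cite[Theorem~2]{V14} directly from the definition of an extreme point. Iterating the Kantorovich construction equips each level of a graded graph with a metric, called internal. The theorem says that if the levels have $\epsilon$-nets of bounded size for every $\epsilon>0$, then each ergodic central measure is {\it standard}: on a distant level it is concentrated near one vertex. Moreover, the ergodic measures then form a compact set, and the internal metric defines the weak topology. The underlying ideas come from the theory of filtrations \cite{V94}. The metric on graphs was introduced in \cite{V13}, and a version for arbitrary cotransition probabilities was developed in \cite{V15}. Janvresse, Laurent, and de la Rue \cite{JLR} deduced standardness from ergodicity under a different hypothesis, the monotonicity of the chain.

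The only earlier proof of the theorem that we know is the one in \cite{V14}. It first treats graphs with levels of bounded size, arguing that some distance shrinks by a constant factor at each step (Lemma~1 there, attributed to \cite{V94}). It then applies this case to the $\epsilon$-nets (Corollary~2), and finally passes to a completion of the space of sequences of vertices. The first two stages are only outlined, and both need further work. The contraction factors may tend to~$1$ even with two vertices per level (see Section~5.2). Also, the nets do not form a projective system, and replacing vertices by net points introduces an error at each of infinitely many levels.

We dispense with all three stages. On a distant level we condition the measure on {\it one} set of small diameter and of mass at least $1/N$. By extremality, this conditioning is asymptotically invisible on any fixed level. By positivity of a quadratic form, it multiplies the decrease of the mean distance between the two levels by at most $N^2$. Together these two observations force the mean distance to tend to zero.

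The mean distance itself is the quantity in Vershik's standardness criterion; see \cite{V94,ES} and the property $V'$ in \cite{JLR}. The existence of its limit is noted in \cite[Section~5]{V15b}, and the comparison of an optimal coupling with another coupling, which underlies our Lemma~1, is familiar in this theory. What we add is the application of that comparison to the conditioned measure, in inequality~\eqref{key}. The other parts of the proof are routine convexity and the Arzel\`a--Ascoli argument.

Section~2 fixes the notation. In Section~3 we recall the internal metric and prove the positivity lemma. The theorem is stated and proved in Section~4. Section~5 contains comments and examples, on which the proof does not depend.

\section{Basic notions}

Let $\Gamma_1,\Gamma_2,\dots$ be nonempty finite sets, and let $\Sigma_n$ be the simplex of probability measures on $\Gamma_n$. We identify a vertex $u\in\Gamma_n$ with its delta measure. Suppose that affine maps $p_{n+1,n}:\Sigma_{n+1}\to\Sigma_n$ are given, and write $p_{m,n}:\Sigma_m\to\Sigma_n$, $m\ge n$, for their compositions. All these maps are given by matrices with nonnegative entries. The {\it projective limit} is the convex set
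$$
\Sigma_\infty=\{\mu=(\mu_n)_{n\ge1}:\ \mu_n\in\Sigma_n,\ p_{n+1,n}\mu_{n+1}=\mu_n\}.
$$
It is compact and metrizable in the {\it weak} topology, that of coordinatewise convergence. Its extreme points form the {\it Choquet boundary}, and $\Sigma_\infty$ is called a {\it Bauer simplex} if this boundary is closed.

If the $\Gamma_n$ are the levels of a graded graph, or the state spaces of a Markov compactum, one takes for $p_{n+1,n}v$ the distribution of the penultimate vertex of a uniformly chosen path from the root to $v$. Then $\Sigma_\infty$ is the simplex of central measures on the path space, and its extreme points are the ergodic ones. Other projections correspond to other cotransition probabilities. This classical dictionary (see \cite[Section~2]{V14}) serves only to translate the result. We work with arbitrary projections.

\section{The internal metric and the mean distance}

\subsection{The internal metric}

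Fix a metric $\rho_1$ on $\Gamma_1$, of diameter $\Delta$. (To start from a later level, discard the earlier ones; this does not change $\Sigma_\infty$.) Once $\rho_n$ is defined on $\Gamma_n$, put
\begin{align*}
\rho_n(\alpha,\beta)&=\min_\psi\sum_{u,v\in\Gamma_n}\rho_n(u,v)\psi(u,v), &&\alpha,\beta\in\Sigma_n,\\
\rho_{n+1}(u,v)&=\rho_n(p_{n+1,n}u,\,p_{n+1,n}v), &&u,v\in\Gamma_{n+1}.
\end{align*}
Here $\psi$ ranges over the {\it couplings} of $\alpha$ and $\beta$, that is, the measures on $\Gamma_n\times\Gamma_n$ with these marginals, and the sum is the {\it cost} of $\psi$. The first formula defines the Kantorovich metric, which induces the usual topology of $\Sigma_n$. As in \cite[Remark~1]{V14}, we assume that the construction is nondegenerate: distinct vertices have distinct projections, so that every $\rho_n$ is a metric. All distances are at most $\Delta$.

Two properties will be used:
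\begin{align}
\rho_n(u,\alpha)&=\sum_v\rho_n(u,v)\alpha(v), && u\in\Gamma_n,\ \alpha\in\Sigma_n,\label{affine}\\
\rho_n(p_{m,n}\alpha,p_{m,n}\beta)&\le\rho_m(\alpha,\beta), &&\alpha,\beta\in\Sigma_m.\label{monotone}
\end{align}
The first holds because a delta measure has only one coupling with $\alpha$. For the second it suffices to take $m=n+1$. Let $\psi$ be an optimal coupling of $\alpha$ and $\beta$. Mixing optimal couplings of $p_{m,n}u$ and $p_{m,n}v$ with weights $\psi(u,v)$ gives a coupling of $p_{m,n}\alpha$ and $p_{m,n}\beta$ of cost $\rho_m(\alpha,\beta)$.

By \eqref{monotone}, the formula
$$
\rho(\mu,\nu)=\lim_n\rho_n(\mu_n,\nu_n)=\sup_n\rho_n(\mu_n,\nu_n)
$$
defines a metric on $\Sigma_\infty$. This is the {\it internal metric} of the limit.

\subsection{Positivity of the decrease of the mean distance}

The {\it mean distance} of a measure $\alpha\in\Sigma_n$ is
$$
D_n(\alpha)=\sum_{u,v\in\Gamma_n}\rho_n(u,v)\alpha(u)\alpha(v).
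$$

\begin{lemma}
For $m>n$, the quadratic form
$$
Q_{m,n}(\alpha)=D_n(p_{m,n}\alpha)-D_m(\alpha)
$$
in the variables $\alpha(u)$, $u\in\Gamma_m$, has nonnegative coefficients.
\end{lemma}

\begin{proof}
For $m=n+1$, the $(u,v)$ entry of its matrix is the cost of the product coupling of $p_{m,n}u$ and $p_{m,n}v$ minus the cost of their optimal coupling. In general,
$Q_{m,n}(\alpha)=\sum_{j=n}^{m-1}Q_{j+1,j}(p_{m,j+1}\alpha)$,
and the projections have nonnegative entries.
\end{proof}

\section{Standardness and the compactness theorem}

\subsection{Standard points and regular sequences}

\begin{definition}
A point $\mu\in\Sigma_\infty$ is standard if there are vertices $\gamma_n\in\Gamma_n$ with $\rho_n(\gamma_n,\mu_n)\to0$. Such a sequence $(\gamma_n)$ is called regular, and $\mu$ is called its limit. The projective limit is standard if all its extreme points are standard.
\end{definition}

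We do not include the extremality of $\mu$ in the definition, since it will be shown to follow. If $(\gamma_n)$ and $(\gamma'_n)$ have limits $\mu$ and $\mu'$, then $\rho_n(\gamma_n,\gamma'_n)\to\rho(\mu,\mu')$ by the triangle inequality. So the limit of a regular sequence is unique, and on standard points $\rho$ is the extension by continuity used in \cite{V14}.

Put $r_n(\alpha)=\min_{u\in\Gamma_n}\rho_n(u,\alpha)$. By \eqref{affine} and the triangle inequality, $r_n\le D_n\le2r_n$. Hence
\begin{equation}\label{standard}
\mu\text{ is standard}\iff r_n(\mu_n)\to0\iff D_n(\mu_n)\to0.
\end{equation}
Since the distances are bounded, convergence in mean is the same as convergence in measure, and we recover the other two formulations in \cite[Definition~3]{V14}. For a graph, $\rho_n(\gamma_n,\mu_n)\to0$ means that for every $\epsilon>0$ the mass of the $\epsilon$-neighborhood of $\gamma_n$ tends to~$1$. For a Markov compactum, $D_{n+1}(\mu_{n+1})$ is the mean distance between the conditional laws of the $n$th coordinate given two independent values of the next one.

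\subsection{Uniformly compact families}

\begin{definition}
A family of metric spaces is uniformly compact if for every $\epsilon>0$ its members have $\epsilon$-nets of bounded cardinality. Equivalently, for every $\epsilon>0$ there is $N(\epsilon)$ such that each member is covered by $N(\epsilon)$ sets of diameter at most $\epsilon$.
\end{definition}

This condition is the same for the levels $\Gamma_n$ and for the simplices $\Sigma_n$. Indeed, a cover of $\Sigma_n$ restricts to $\Gamma_n$. Conversely, take an $\epsilon$-net of $\Gamma_n$ with $N$ points and move the mass of a given measure to it. Round all the masses but one down to multiples of $1/q$, giving the remainder to the last point. The resulting measures form an $(\epsilon+N\Delta/q)$-net of $\Sigma_n$ with at most $(q+1)^N$ elements.

\begin{theorem}[Vershik]
Suppose that the simplices $\Sigma_n$, or equivalently the levels $\Gamma_n$, are uniformly compact in the internal metric. Then the projective limit is standard, and its extreme points are exactly the limits of regular sequences. The internal and weak topologies agree on the whole of $\Sigma_\infty$, and $\Sigma_\infty$ is a Bauer simplex.
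\end{theorem}

\begin{proof}
{\bf1.} {\it Extreme points are standard.} Let $\mu$ be extreme. By Lemma~1, the numbers $d_n=D_n(\mu_n)$ decrease to a limit $d\ge0$. Fix $\epsilon>0$ and let $N=N(\epsilon)$, which we may take to be at least~$2$. Each level $\Gamma_m$ contains a set of diameter at most $\epsilon$ and of $\mu_m$-measure at least $1/N$. Let $\alpha_m$ be $\mu_m$ conditioned on this set. Then $D_m(\alpha_m)\le\epsilon$, and $\alpha_m\le N\mu_m$ coordinatewise. By Lemma~1, for $m>n$,
\begin{equation}\label{key}
\begin{split}
D_n(p_{m,n}\alpha_m)&=D_m(\alpha_m)+Q_{m,n}(\alpha_m)\\
&\le\epsilon+N^2Q_{m,n}(\mu_m)=\epsilon+N^2(d_n-d_m).
\end{split}
\end{equation}
Along a diagonal subsequence of indices $m$, the vectors $p_{m,n}\alpha_m$ converge for every $n$. Their limits $\nu_n$ form a point $\nu\in\Sigma_\infty$ with $\nu_n\le N\mu_n$ for all $n$. Thus $\nu'=(N\mu-\nu)/(N-1)$ also lies in $\Sigma_\infty$, and $\mu=\frac1N\nu+(1-\frac1N)\nu'$. Extremality gives $\nu=\mu$, so in the limit \eqref{key} becomes
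$$
d_n\le\epsilon+N^2(d_n-d).
$$
Letting $n\to\infty$, we get $d\le\epsilon$. Hence $d=0$, and $\mu$ is standard by \eqref{standard}.

\medskip
{\bf2.} {\it Standard points are extreme.} Let $\mu$ be the limit of a regular sequence $(\gamma_n)$, and let $\mu=(\nu+\nu')/2$ with $\nu,\nu'\in\Sigma_\infty$. By \eqref{affine},
$$
\rho_n(\nu_n,\nu'_n)\le\rho_n(\gamma_n,\nu_n)+\rho_n(\gamma_n,\nu'_n)=2\rho_n(\gamma_n,\mu_n)\to0.
$$
So $\rho(\nu,\nu')=0$ and $\nu=\nu'$.

\medskip
{\bf3.} {\it The topologies agree.} If finitely many points of $\Sigma_\infty$ have pairwise distances greater than $\epsilon$, then so do their projections to some $\Sigma_n$. Their number is therefore at most $N(\epsilon)$, and a largest such set $F$ is an $\epsilon$-net of $(\Sigma_\infty,\rho)$. Choose $n$ with $\rho(f,g)\le\rho_n(f_n,g_n)+\epsilon$ for all $f,g\in F$. Approximating $\mu,\nu\in\Sigma_\infty$ by points of $F$, we obtain
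$$
\rho(\mu,\nu)\le\rho_n(\mu_n,\nu_n)+5\epsilon .
$$
Thus weak convergence implies internal convergence. The converse holds because $\rho_n(\mu_n,\nu_n)\le\rho(\mu,\nu)$ for every $n$.

\medskip
{\bf4.} {\it The boundary is closed.} Let $\mu$ lie in its weak closure, and let $\epsilon>0$. By steps 1 and~3, there is a standard $\nu$ with $\rho(\mu,\nu)\le\epsilon$. Then $r_n(\mu_n)\le r_n(\nu_n)+\epsilon$, and so $\limsup_n r_n(\mu_n)\le\epsilon$. Hence $\mu$ is standard, and by step~2 it is extreme.
\end{proof}

\section{Comments and examples}

\subsection{A criterion for one measure, and the completion}

Step~1 needs only one set on each of infinitely many levels. It therefore proves the following statement, in which no compactness is assumed.

\begin{corollary}
An extreme point $\mu$ is standard provided that for every $\epsilon>0$ there are sets $A_m\subset\Gamma_m$ of diameter at most $\epsilon$ with $\limsup_m\mu_m(A_m)>0$.
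\end{corollary}

Taking for $A_m$ a heaviest vertex, we see that $\liminf_m|\Gamma_m|<\infty$ implies standardness. So the case of bounded levels, which is the starting point in \cite{V14}, is here a consequence.

To describe the boundary as a completion, one should be able to recognize regular sequences without knowing their limits.

\begin{statement}
A sequence of vertices $\gamma_n\in\Gamma_n$ is regular if and only if
$$\delta_n=\sup_{m\ge n}\rho_n(\gamma_n,p_{m,n}\gamma_m)\to0.$$
\end{statement}

\begin{proof}
If the sequence has limit $\mu$, then by \eqref{monotone},
$$\rho_n(\gamma_n,p_{m,n}\gamma_m)\le\rho_n(\gamma_n,\mu_n)+\rho_m(\mu_m,\gamma_m),$$
so $\delta_n\to0$. Conversely, \eqref{monotone} gives $\rho_j(p_{n,j}\gamma_n,p_{m,j}\gamma_m)\le\delta_n$ for $j\le n\le m$. If $\delta_n\to0$, the limits $\mu_j=\lim_m p_{m,j}\gamma_m$ therefore exist. They form a point of $\Sigma_\infty$ with $\rho_n(\gamma_n,\mu_n)\le\delta_n$.
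\end{proof}

Under the hypothesis of the theorem, the boundary is thus isometric to the space of these sequences with the distance $\lim_n\rho_n(\gamma_n,\gamma'_n)$, sequences at distance zero being identified.

In \cite[Section~3.2]{V14}, the distance between $u\in\Gamma_n$ and $v\in\Gamma_m$ is the least length $\sum_{i=n}^{m-1}\rho_i(e_i,p_{i+1,i}e_{i+1})$ of a chain $u=e_n,\dots,e_m=v$ with $e_i\in\Gamma_i$. By \eqref{monotone} and the triangle inequality, it is at least $\rho_n(u,p_{m,n}v)$. So Proposition~1 also proves the assertion of \cite[Section~4.1]{V14} that Cauchy sequences for this chain distance are regular. The converse fails, as the second example below shows.

\subsection{Two examples}

{\bf1.} Let each level be $\{0,1\}$, with $\rho_1(0,1)=1$, and let $p_{n+1,n}$ change the state with probability $a_n\in(0,1/2)$. Then $\rho_{n+1}(0,1)=(1-2a_n)\rho_n(0,1)$. The choice $a_n=1/(2n+2)$ corresponds to central measures on a graph with edge multiplicities $2n+1$ and $1$, and gives $\rho_n(0,1)=1/n$. Thus standardness need not come from contraction by a constant factor.\footnote{For constant $a_n=a$ the distance is $(1-2a)^{n-1}$, so this chain too is standard in the sense of \cite{V14} and of the present note. In \cite[Section~4.2]{V15b} it is called nonstandard, in connection with the fact that its filtration is not isomorphic to a Bernoulli one. We make no claim about isomorphism of filtrations.}

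\medskip
{\bf2.} For the Pascal graph, $\Gamma_n=\{0,\dots,n\}$, and $p_{n+1,n}j$ puts masses $t$ and $1-t$ at $j-1$ and $j$, where $t=j/(n+1)$ is the frequency of the vertex. Starting from $\rho_1(0,1)=1$, one gets $\rho_n(i,j)=|i-j|/n$; see \cite{V13,JLR}. The levels embed isometrically in $[0,1]$, so the theorem applies. By the law of large numbers, the symmetric Bernoulli measure is the limit of exactly those sequences for which $\gamma_n/n\to1/2$.

None of these sequences is Cauchy for the chain distance. Indeed, by \eqref{affine}, a step from $i\in\Gamma_k$ to a vertex of $\Gamma_{k+1}$ with frequency $t$ has length at least $|i/k-t|$, and also at least $\min(t,1-t)/k$. A chain of length less than $1/8$ starting at a frequency in $[3/8,5/8]$ must therefore keep its frequencies in $[1/4,3/4]$. Its length from level $n$ to level $m$ is then at least $\sum_{k=n}^{m-1}1/(4k)$, which exceeds $1/8$ for large $m$. Hence regularity in the theorem must be understood as in our Definition~1, which agrees with \cite[Definition~4]{V14}, and the corresponding Cauchy condition is that of Proposition~1.

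\end{document}
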